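# A short proof of the Banaji–Fraser bounds for the Assouad spectrum of infinitely generated self-conformal sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banaji and Fraser proved sharp bounds for the Assouad spectrum of the limit set of an infinite conformal iterated function system. We give a short, self-contained proof under the same hypotheses. Their induction on scales is replaced by one observation: the cylinders that meet a set of diameter $R$ and have just become smaller than $R$ have only $O(\log(2/R))$ parents. The same argument recovers their formula for the Assouad dimension and their sharpness theorem. We also show that the extra separation hypothesis in that formula cannot be removed, which answers a question of theirs.

## 1. Introduction

### Setting

Let $X\subset\mathbb R^d$ be compact and connected, with non-empty interior $U$. A *conformal iterated function system* (CIFS), as in [MU96, BF], is a countable family of maps $S_i:X\to X$, $i\in I$, with the following properties. For a finite word $w=i_1\cdots i_n$ we write $|w|=n$ and $S_w=S_{i_1}\circ\dots\circ S_{i_n}$.

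* **Open set condition.** The sets $S_i(U)$ are pairwise disjoint subsets of $U$.
* **Cone condition.** There is $c>0$ with $\mathcal L^d(U\cap B(x,\tau))\ge c\tau^d$ for all $x\in X$ and $0<\tau\le1$.
* **Conformality.** There are a bounded connected open set $V\supset X$ and $\xi<1$ such that each $S_i$ extends to a conformal $C^{1+\varepsilon}$ diffeomorphism of $V$ onto an open subset of $V$, with $\|S_i'\|\le\xi$ on $V$.
* **Bounded distortion.** There is $K\ge1$ with $\|S_w'(x)\|\le K\|S_w'(y)\|$ for all words $w$ and all $x,y\in V$.

The *limit set* is
$$F=\bigcup_{(i_n)\in I^{\mathbb N}}\ \bigcap_{n\ge1} S_{i_1\cdots i_n}(X),$$
and $h=\dim_{\rm H}F$. Choose any points $x_i\in S_i(X)$, for example the fixed points, and put $P=\{x_i:i\in I\}$.

For a bounded set $E$, let $N_r(E)$ be the least number of sets of diameter at most $r$ that cover $E$, and let
$$N_E(R,r)=\sup\{N_r(A):A\subset E,\ \operatorname{diam}A\le R\}.$$
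Consider the infimum of the exponents $s$ for which $N_E(R,r)\le C(R/r)^s$, with $C$ independent of $R\in(0,1]$ and $r>0$. For $\theta\in(0,1)$, this infimum is

* the *Assouad spectrum* $\dim_{\rm A}^\theta E$, if we require the bound for $r=R^{1/\theta}$;
* the *upper Assouad spectrum* $\overline{\dim}{}_{\rm A}^\theta E$, if we require it for $r\le R^{1/\theta}$;
* the *Assouad dimension* $\dim_{\rm A}E$, if we require it for $r\le R$.

Using balls, as in [BF], changes the covering numbers only by bounded factors.

### The theorem

**Theorem A** (Banaji–Fraser [BF, Theorem 4.4]). *For every CIFS and every $\theta\in(0,1)$,*
$$\max\{h,\overline{\dim}{}_{\rm A}^\theta P\}\ \le\ \overline{\dim}{}_{\rm A}^\theta F\ =\ \dim_{\rm A}^\theta F\ \le\ \sup_{\phi\in[\theta,1]}f(\theta,\phi),$$
*where $f(\theta,1)=\overline{\dim}_{\rm B}F$ and, for $\phi<1$,*
$$f(\theta,\phi)=\frac{(\phi^{-1}-1)\,\overline{\dim}{}_{\rm A}^\phi P+(\theta^{-1}-\phi^{-1})\,\overline{\dim}_{\rm B}F}{\theta^{-1}-1}.$$

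In [BF] the supremum is written as a maximum, since $f$ is continuous. We do not use this continuity.

### Previous work

Mauldin and Urbański determined the Hausdorff dimension [MU96] and the upper box dimension [MU99] of $F$. Banaji and Rutar [BR] found the asymptotics of the global covering numbers $N_r(F)$. Orgoványi and Rutar [OR] studied $N_E(R,r)$ systematically and computed its asymptotics for inhomogeneous attractors of finite systems. They point out that their formula for the spectrum fails for infinite systems.

The only proof of Theorem A that I know is the original one. It recodes the system so that all contraction ratios are small. It then runs an induction on scales with four classes of cylinders, losing a constant factor at each step. It also needs:

* a compactness lemma making the upper spectrum uniform in its parameter [BF, Lemma 4.1];
* monotonicity of the spectrum of $F$ [BF, Lemma 4.2];
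* a comparison lemma for $f$ [BF, Lemma 4.3];
* continuity of the upper spectrum, and the theorem of [FHHTY] that $\overline{\dim}{}_{\rm A}^\theta=\sup_{\phi\le\theta}\dim_{\rm A}^\phi$.

### What is new

Sections 2–4 prove Theorem A from the definitions. The proof uses no recoding, no induction, none of the results just listed, and no result on the dimension of limit sets. The upper bound is a substitution into a single covering inequality, Proposition 2.

Section 5 is not needed for Theorem A. It recovers the other two principal results of [BF] by the same method, and answers [BF, Question 7.1] in the negative.

Several ingredients are known. The volume argument in Lemma 1 is standard; see [MU96, Lemma 2.7]. It is applied to parents of stopping cylinders in [KR], for non-autonomous systems. From [BF] I keep two ideas: counting cylinders with $P$ while covering each with the box dimension of $F$, and changing scale by iterating one map.

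## 2. Cylinders

We write $a\lesssim b$ if $a\le Cb$, and $a\approx b$ if $a\lesssim b\lesssim a$. In Sections 2 and 3, $C$ depends only on the CIFS. Since $\mathbb R^d$ is doubling, multiplying $r$ or $R$ by a fixed factor changes $N_r(E)$ and $N_E(R,r)$ by at most a bounded factor. We use this without comment.

Put $X_w=S_w(X)$, $F_w=S_w(F)\subset F$ and $\rho_w=\sup_V\|S_w'\|$. The empty word gives the identity map, so $\rho_\varnothing=1$. By the chain rule and bounded distortion,
$$\rho_w\le\xi^{|w|},\qquad K^{-1}\rho_v\rho_w\le\rho_{vw}\le\rho_v\rho_w.\tag{1}$$
We also have the standard estimate $|S_w(x)-S_w(y)|\approx\rho_w|x-y|$ for $x,y\in X$. It gives
$$\operatorname{diam}S_w(A)\approx\rho_w\operatorname{diam}A,\qquad N_r(S_w(A))\approx N_{r/\rho_w}(A)\qquad(A\subset X).\tag{2}$$

For completeness, here is the proof of that estimate. Fix $\delta\in(0,1]$ with $B(x,2\delta)\subset V$ for all $x\in X$. The upper bound for $|x-y|\le\delta$ is the mean value inequality. The general case follows because any two points of $X$ are joined by a chain in $X$ with boundedly many steps of length at most $\delta$.

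For the lower bound, let $0<\tau\le\delta$, and let $z$ be a nearest point to $S_w(x)$ outside the open set $S_w(B(x,\tau))$. The segment $[S_w(x),z)$ pulls back to a path from $x$ that approaches $\partial B(x,\tau)$ and has length at most $K|z-S_w(x)|/\rho_w$. Hence
$$B\big(S_w(x),\rho_w\tau/K\big)\subset S_w(B(x,\tau)).\tag{3}$$
Now take $\tau=\min\{\delta,|x-y|\}$ and use injectivity.

**Lemma 1.** *Let $W$ be a set of words of the same length, and let $Z$ be a bounded set that meets $X_w$ for every $w\in W$. Then for every $u>0$,*
$$\#\{w\in W:\rho_w\ge u\}\lesssim N_u(Z),\qquad N_u\Big(\bigcup_{w\in W,\ \rho_w<u}X_w\Big)\lesssim N_u(Z).$$

*Proof.* Split $Z$ into $N_u(Z)$ pieces of diameter at most $u$ and treat each separately. Thus we may assume that $\operatorname{diam}Z\le u$, and we must bound both quantities by a constant.

By (2), the sets $X_w$ with $\rho_w<u$ all lie in one ball of radius $\lesssim u$. This gives the second bound.

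If $\rho_w\ge u$, choose $x\in X$ with $S_w(x)\in Z$. The set $S_w(U\cap B(x,u/\rho_w))$ lies within distance $\lesssim u$ of $Z$. By the cone condition its volume is at least $(\rho_w/K)^d\,c\,(u/\rho_w)^d=cK^{-d}u^d$. These sets are pairwise disjoint by the open set condition, so there are boundedly many of them. ∎

## 3. The covering inequality

Let $0<R\le1$, and let $A\subset F$ be non-empty with $\operatorname{diam}A\le R$. Call a word $v=wi$, where $i\in I$, a *stopping word* with *parent* $w$ if
$$X_v\cap A\ne\varnothing\qquad\text{and}\qquad\rho_v<R\le\rho_w.$$
Let $T$ be the set of all parents, and let $C_w$ be the set of stopping words with parent $w$. Along the prefixes of any infinite word, $\rho$ decreases from $1$ to $0$. Hence
$$A\subset\bigcup_{w\in T}\ \bigcup_{v\in C_w}F_v.\tag{4}$$
There may be infinitely many stopping words, but there are few parents.

**Proposition 2.** *The set $T$ contains boundedly many words of each length, and $\#T\lesssim\log(2/R)$. Moreover, for any $m\ge1$ and any scales $R=u_0>u_1>\dots>u_m=r>0$,*
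$$N_r(A)\ \lesssim\ \sum_{w\in T}\ \sum_{k=1}^m N_P\Big(\frac R{\rho_w},\frac{u_k}{\rho_w}\Big)\,N_{r/u_{k-1}}(F).\tag{5}$$

*Proof.* If $w\in T$, then $X_w$ meets $A$ and $\rho_w\ge R$. Lemma 1, with $Z=A$ and $u=R$, bounds the number of such words of each length. By (1), their lengths are at most $\log R/\log\xi$. This proves the first sentence.

Fix $w\in T$ and put $Z=\{S_w(x_i):wi\in C_w\}$. This set meets $X_v$ for every $v\in C_w$. Each such $X_v$ meets $A$ and has diameter $\lesssim R$, so $\operatorname{diam}Z\lesssim R$. Since $Z$ is the image under $S_w$ of a subset of $P$, (2) gives
$$N_u(Z)\lesssim N_P(R/\rho_w,\,u/\rho_w)\qquad(u>0).\tag{6}$$

Now apply Lemma 1 to $C_w$ and $Z$. There are $\lesssim N_{u_k}(Z)$ words $v\in C_w$ with $u_k\le\rho_v<u_{k-1}$. By (2), each satisfies $N_r(F_v)\lesssim N_{r/u_{k-1}}(F)$. Together with (6), this gives the $k$th term of (5).

The remaining words $v\in C_w$ have $\rho_v<r$. By Lemma 1, their cylinders are together covered by $\lesssim N_r(Z)$ sets of diameter at most $r$. By (6), this is absorbed by the term $k=m$. Sum over $w\in T$ and use (4). ∎

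## 4. Proof of Theorem A

### The upper bound

Fix $m\in\mathbb N$ and $\varepsilon\in(0,1)$. Constants may now depend also on $m$, $\varepsilon$, $\theta$ and $P$. For $1\le k\le m$, define $\phi_k\in[\theta,1)$ by
$$\phi_k^{-1}-1=\tfrac km(\theta^{-1}-1).$$
Write $\alpha_k=\overline{\dim}{}_{\rm A}^{\phi_k}P$ and $b=\overline{\dim}_{\rm B}F$. Then $f(\theta,\phi_k)=\frac km\alpha_k+(1-\frac km)b$.

Let $R<1$, $r=R^{1/\theta}$ and $\Lambda=R/r$. We apply Proposition 2 with
$$u_k=R\Lambda^{-k/m},$$
so that $u_k=R^{1/\phi_k}$ for $k\ge1$. If $w\in T$, then $R\le\rho_w\le1$. Hence $R/\rho_w\le1$ and $u_k/\rho_w\le(R/\rho_w)^{1/\phi_k}$. The definitions of $\alpha_k$ and $b$ therefore give
$$N_P\Big(\frac R{\rho_w},\frac{u_k}{\rho_w}\Big)\lesssim\Lambda^{\frac km(\alpha_k+\varepsilon)},\qquad N_{r/u_{k-1}}(F)\lesssim\Lambda^{(1-\frac{k-1}m)(b+\varepsilon)}.$$
Also $\#T\lesssim\log(2/R)\lesssim\Lambda^\varepsilon$, because $\Lambda$ is a fixed positive power of $1/R$. So (5) yields
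$$N_F(R,r)\lesssim\sum_{k=1}^m\Lambda^{f(\theta,\phi_k)+2\varepsilon+(d+1)/m}.$$
Thus $\dim_{\rm A}^\theta F\le\sup_{\phi\in[\theta,1]} f(\theta,\phi)+2\varepsilon+(d+1)/m$. Let $\varepsilon\to0$ and $m\to\infty$.

### Equality of the two spectra

Fix $i\in I$. By (1), for every $\lambda\in(0,1]$ some word $w=ii\cdots i$ has $\rho_w\approx\lambda$. Since $S_w(F)\subset F$, (2) gives
$$N_F(R,r)\lesssim N_F(\lambda R,\lambda r).$$
Given $r\le R^{1/\theta}$, take $\lambda=(r/R^{1/\theta})^{\theta/(1-\theta)}\le1$. Then $\lambda r=(\lambda R)^{1/\theta}$, and the ratio of the two scales is unchanged. Hence $\overline{\dim}{}_{\rm A}^\theta F\le\dim_{\rm A}^\theta F$. The reverse inequality holds by definition.

### The lower bound

Taking $R=1$ in the definition shows that $\overline{\dim}{}_{\rm A}^\theta F\ge\overline{\dim}_{\rm B}F\ge h$. It remains to prove
$$N_P(R,r)\lesssim N_F(R,r).\tag{7}$$
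Let $A\subset P$ have diameter at most $R$. By Lemma 1 with $Z=A$ and $u=R$, only boundedly many $i$ satisfy $x_i\in A$ and $\rho_i\ge R$. Put
$$W=\{i:x_i\in A,\ \rho_i<R\},\qquad Z=\bigcup_{i\in W}F_i.$$
Then $Z\subset F$ has diameter $\lesssim R$ and meets $X_i$ for each $i\in W$. The two bounds of Lemma 1, with $u=r$, give $N_r(\{x_i:i\in W\})\lesssim N_r(Z)$. Hence $N_r(A)\lesssim1+N_r(Z)\lesssim N_F(R,r)$.

This proves (7) and completes the proof of Theorem A. ∎

## 5. Complements

In this section constants may depend on the exponents involved. We use the formula of Mauldin and Urbański [MU99, Theorem 2.11]:
$$\overline{\dim}_{\rm B}F=\max\{h,\overline{\dim}_{\rm B}P\}.\tag{8}$$

This also follows quickly from Lemma 1. The inequality $\ge$ comes from (7). Conversely, let $s$ exceed the right side. The pressure formula for $h$ [MU96, Theorem 3.15] gives $\lim_n\frac1n\log\sum_{|w|=n}\rho_w^s<0$, and with (1) this implies $\sum_w\rho_w^s<\infty$. For $r\le1$, the cylinders $X_{wi}$ with $\rho_{wi}<r\le\rho_w$ cover $F$. Lemma 1 with $Z=S_w(P)$ then gives
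$$N_r(F)\lesssim\sum_{\rho_w\ge r}N_{r/\rho_w}(P)\lesssim r^{-s}\sum_w\rho_w^s\lesssim r^{-s}.$$

### 5.1 The Assouad dimension

**Theorem B** ([BF, Theorem 3.1]). *If the sets $S_i(V)$ are pairwise disjoint, then $\dim_{\rm A}F=\max\{h,\dim_{\rm A}P\}$.*

*Proof.* The inequality $\ge$ follows from (7) and $h\le\dim_{\rm A}F$. For the converse, take $A$, $R$ and $T$ as in Section 3. We first show that $\#T\lesssim1$.

If $X_v$ meets $A$ and $\rho_v>KR/\delta$, then $A\subset S_v(V)$ by (3). By the hypothesis, no other cylinder of length $|v|$ then meets $A$. Let $n$ be the least length of a stopping word. That word has $\rho<R$ and its cylinder meets $A$. So every word $v$ of length $n$ whose cylinder meets $A$ has $\rho_v\le KR/\delta$.

Each $w\in T$ has $|w|\ge n-1$. If $|w|\ge n$, then $R\le\rho_w\le\xi^{|w|-n}KR/\delta$. Thus only boundedly many lengths occur in $T$, and $\#T\lesssim1$ by Proposition 2.

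Let $s>s'>\max\{h,\dim_{\rm A}P\}$. By (8), $s>\overline{\dim}_{\rm B}F$. Taking $u_k=2^{-k}R$ in (5) gives
$$N_F(R,2^{-m}R)\lesssim\sum_{k=1}^m2^{ks'}2^{(m-k+1)s}\lesssim2^{ms},$$
uniformly in $m$ and $R$. Hence $\dim_{\rm A}F\le s$. ∎

### 5.2 The separation hypothesis cannot be removed

Banaji and Fraser ask whether the formula in Theorem B holds for every CIFS [BF, Question 7.1]. It does not. In particular, $\#T$ is not bounded in general. An analogous failure for non-autonomous systems was found in [KR].

**Theorem C.** *There is a CIFS of similarities of $[0,1]$, with the intervals $S_n([0,1])$ pairwise disjoint, such that*
$$h\le\tfrac12,\qquad\dim_{\rm A}P=0\ \text{ for every choice of }P,\qquad\dim_{\rm A}F=1.$$

*Proof.* Let $a_n=2^{-3^n}$ for $n\ge0$, so that $a_n=a_{n-1}^3$. Put
$$S_n(x)=a_{n-1}^2x+a_n\qquad(n\ge1).$$
Then $S_n([0,1])\subset[a_n,\frac34a_{n-1}]$. These intervals are disjoint, and the maps form a CIFS with $V=(-1,2)$.

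We have $\sum_{n\ge1}\rho_n^{1/2}=\sum_{n\ge0}a_n<1$. Covering $F$ by the cylinders of length $k$ and letting $k\to\infty$ gives $h\le\frac12$.

For any choice of $P$ we have $x_{n+1}\le\frac34x_n$. So a subset of $P$ with at least two points and diameter at most $R$ lies in $[0,4R]$. It has $\lesssim1+\log(R/r)$ points outside $[0,r]$. Hence $\dim_{\rm A}P=0$.

The closure $\overline F$ contains $0$ and is mapped into itself by every $S_n$. Moreover,
$$S_n(ka_{n-1})=(k+1)a_n.$$
By induction, $\{0,a_n,2a_n,\dots,na_n\}\subset\overline F$ for all $n$. Approximating these points by points of $F$ gives $N_F((n+1)a_n,\,a_n/3)\ge n+1$. Hence $\dim_{\rm A}F=1$. ∎

### 5.3 Sharpness

Let $p>0$, $t\ge p+1$ and $\frac1{p+1}<h<1$. Consider a CIFS on $[0,1]$ of the form
$$S_i(x)=c_ix+i^{-p}\quad(i\ge2),\qquad c_i\approx i^{-t},\qquad\dim_{\rm H}F=h.$$
To obtain one, take $c_i=pi^{-t}$ for all sufficiently large $i$, and choose the other ratios $c_i<(i-1)^{-p}-i^{-p}$ so that $\sum_i c_i^h=1$.

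**Theorem D** ([BF, Theorem 5.1]). *With $\gamma=h-(th-1)/p$,*
$$\dim_{\rm A}^\theta F=\min\Big\{1,\ \max\Big\{h,\ \frac1{(1+p)(1-\theta)},\ h+\frac{\gamma\theta}{1-\theta}\Big\}\Big\}.$$

This equals the upper bound of Theorem A when $t=p+1$, and the lower bound when $t\ge p+1/h$.

*Proof.* Take $P=\{i^{-p}:i\ge2\}$. Its box dimension is $1/(1+p)$. Both of its spectra equal $\min\{1,\frac1{(1+p)(1-\theta)}\}$, by [FY, Corollary 6.4] and [FHHTY]. By (8), the box dimension of $F$ exists and equals $h$. Let $r=R^{1/\theta}$ and $\Lambda=R/r$, so that $R^{-\gamma}=\Lambda^{\gamma\theta/(1-\theta)}$.

*Upper bound.* Fix $w\in T$ and put $L=R/\rho_w\in[R,1]$. The indices $i$ with $wi\in C_w$ satisfy $c_i<L$, and their points $i^{-p}$ lie in an interval of length $2L$. Let $n$ be the least of these indices. Summing over them, we have two cases.

* If $n^{-p}\le4L$, then $\sum c_i^h\lesssim n^{1-th}\lesssim L^{h-\gamma}$.
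* Otherwise all the indices are $\approx n$, and there are $\lesssim1+Ln^{p+1}$ of them. Since $1\le n\le L^{-1/p}$, we get $\sum c_i^h\lesssim L^h+Ln^{p+1-th}\lesssim L^h+L^{h-\gamma}$.

In both cases $\sum_{v\in C_w}(\rho_v/R)^h\lesssim1+R^{-\gamma}$. Therefore, for every $\varepsilon>0$,
$$\sum_{v\in C_w,\ \rho_v\ge r}N_r(F_v)\lesssim\sum_{v\in C_w}(\rho_v/r)^{h+\varepsilon}\lesssim\Lambda^{h+\varepsilon}(1+R^{-\gamma}).$$
By Lemma 1 and (6), the cylinders with $v\in C_w$ and $\rho_v<r$ are covered by $\lesssim\Lambda^{\overline{\dim}{}_{\rm A}^\theta P+\varepsilon}$ sets of diameter at most $r$. The upper bound follows from (4), $\#T\lesssim\Lambda^\varepsilon$ and $F\subset\mathbb R$.

*Lower bound.* By Theorem A, only the third term of the maximum needs attention. If $\theta\ge p/t$, that term is at most the second, because
$$h(1-\theta)+\gamma\theta=h-\frac{\theta(th-1)}p\le\frac1t\le\frac1{1+p}.$$
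If $\theta<p/t$ and $R$ is small, then $[0,R]$ contains $\approx R^{-1/p}$ sets $F_i$ with $r\le c_i\approx R^{t/p}$. By Lemma 1, a set of diameter at most $r$ meets boundedly many of them. Hence
$$N_r(F\cap[0,R])\gtrsim R^{-1/p}(R^{t/p}/r)^{h-\varepsilon}\ge R^{-\gamma}\Lambda^{h-\varepsilon}.$$
Letting $\varepsilon\to0$ gives the third term. ∎
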